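\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\D}{\mathbb D}
\newcommand{\IS}{{\mathbb S^1}}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\title{The Schoen conjecture beyond quasisymmetry:\\ H\"older circle homeomorphisms and the Dini threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Call a harmonic map $h$ of the hyperbolic disk tame if
\[ d(0,h(z))=o\bigl((1-|z|)^{-1}\bigr). \]
We prove that every circle homeomorphism with H\"older continuous inverse has exactly one tame harmonic extension. This extension is a conformally natural diffeomorphism, and uniqueness fails if $o$ is replaced by $O$. In particular every bi-H\"older circle homeomorphism has a unique bi-H\"older harmonic extension.

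For existence we find the exact modulus of continuity. A tame diffeomorphic extension exists whenever the inverse boundary map is Dini continuous, and no weaker modulus suffices. Both results rest on a pointwise displacement estimate, in which the quasisymmetry constant is replaced by an exponentially weighted integral of the local distortion along a single geodesic ray.
\end{abstract}

\section{Introduction}
Boundary values do not determine a harmonic map of the hyperbolic plane, so the Dirichlet problem at infinity needs a side condition. In Schoen's conjecture \cite{Schoen} that condition is quasiconformality, which restricts the data to quasisymmetric maps. We replace it by a growth condition.

Give $\D$ the metric $d$ of curvature $-1$ and write $y(z)=1-|z|$. Throughout, $\beta$ is an orientation-preserving homeomorphism of $\IS$. A \emph{harmonic extension} of $\beta$ is a continuous map $h:\overline\D\to\overline\D$ which equals $\beta$ on $\IS$ and maps $\D$ harmonically into itself. We call $h$ \emph{tame} if
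\begin{equation}\label{tame}
 y(z)\,d(0,h(z))\longrightarrow0\qquad(|z|\to1).
\end{equation}
Injectivity is not assumed. Tameness is preserved by composition with disk automorphisms on either side. It is far weaker than quasiconformality, which gives $d(0,h)=O(\log(2/y))$.

\subsection{Main results}
\begin{mainthm}[The Schoen conjecture for H\"older data]\label{A}
Suppose that $\beta^{-1}$ is H\"older continuous. Then $\beta$ has exactly one tame harmonic extension $h_\beta$. This is a real analytic diffeomorphism of $\D$, and
\[ h_{A\circ\beta\circ B}=A\circ h_\beta\circ B \]
for all disk automorphisms $A,B$. The inverse of $h_\beta$ is H\"older continuous on $\overline\D$. If $\beta$ is H\"older continuous, then so is $h_\beta$.

In particular, every bi-H\"older $\beta$ extends to a unique bi-H\"older homeomorphism of $\overline\D$ which is harmonic in $\D$.
\end{mainthm}

For quasisymmetric $\beta$, Markovi\'c \cite{Markovic} proved that a quasiconformal harmonic extension exists, and Li--Tam \cite{LT1,LT2} proved that it is unique. Martin--Yao \cite{MY} give a proof with explicit constants, using the comparison of Riestenberg--Smillie \cite{RS}. These results, and those of Benoist--Hulin \cite{BH}, produce maps with bounded differential. By Wan's theorem \cite{Wan} a harmonic diffeomorphism of that kind has quasisymmetric boundary values. Some data with power-type singularities were treated by Shi--Tam--Wan \cite{STW}.

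Kalaj--Zhong \cite{KZ} have recently shown that every circle homeomorphism has continuum many harmonic diffeomorphic extensions, and that the image of $0$ may be prescribed at will. Theorem~\ref{A} identifies a canonical extension among them. The class \eqref{tame} cannot be enlarged to $O(1/y)$. Indeed the Li--Tam maps $(s,t)\mapsto(s,\lambda^{-1}\sinh\lambda t)$ of the upper half-plane \cite{LT2} are harmonic, extend the identity, and have $y\,d(0,h)$ bounded when transferred to the disk.

Let $|I|$ be the length of an arc, normalised by $|\IS|=1$, and put
\[
 \psi_\beta(\delta)=\max_{|I|=\delta}\log\frac1{|\beta(I)|},\qquad0<\delta\le1 .
\]
If $\varpi(t)=\max\{|I|:|\beta(I)|=t\}$ is the modulus of continuity of $\beta^{-1}$, then $\int_0^1\psi_\beta=\int_0^1\varpi(t)\,dt/t$. Thus $\psi_\beta$ is integrable exactly when $\beta^{-1}$ is Dini continuous.

\begin{mainthm}[The Dini threshold]\label{B}
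If $\beta^{-1}$ is Dini continuous, then $\beta$ has a tame harmonic extension which is a diffeomorphism of $\D$. Every tame harmonic extension satisfies
\begin{equation}\label{growth}
 d(0,h(z))\le\frac{C}{y(z)}\int_0^{y(z)}\psi_\beta(\delta)\,d\delta
\end{equation}
with an absolute constant $C$.

Conversely, let $\Psi>0$ be decreasing on $(0,1]$ with $\int_0^1\Psi=\infty$. Then some $\beta$ with $\psi_\beta(\delta)\le\Psi(\delta)+\log(2/\delta)$ has no tame harmonic extension.
\end{mainthm}

A logarithmic term is unavoidable in the converse, since $\psi_\beta(\delta)\ge\log(1/\delta)$ for every $\beta$.

Both theorems follow from a M\"obius-invariant estimate. Let $\omega_x$ be harmonic measure at $x\in\D$, and let $a>0$ be the small absolute constant fixed in Section~\ref{flux}. The \emph{local distortion} of $\beta$ is defined by
\[
 m(x,q)=\max_{\omega_x(J)=a}\log\frac1{\omega_q(\beta(J))},\qquad m(x)=\inf_{q\in\D}m(x,q),
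\]
where $J$ runs over arcs. Let $\gamma$ run over the unit-speed geodesic rays from $x$, and set
\[
 \M(x)=m(x)+\sup_\gamma\int_0^\infty e^{-s}m(\gamma(s))\,ds .
\]

\begin{mainthm}[Pointwise displacement]\label{C}
There is an absolute constant $C$ such that every tame harmonic extension $h$ of any $\beta$ satisfies
\[
 d(q,h(z))\le m(x,q)+Ce^{d(x,z)}\M(x)\qquad(x,z,q\in\D).
\]
\end{mainthm}

For quasisymmetric data $m$ is bounded, and we recover a uniform displacement bound as in \cite{Markovic}. The proofs in \cite{Markovic,BH,RS,MY} work near a point of maximal displacement and use uniform control of the data. Here the distortion may grow almost as fast as the area of hyperbolic disks.

\subsection{Organisation and method}
Section~\ref{sec-estimate} proves Theorem~\ref{C}. We attach to each arc a subharmonic function, the depth of $h$ in the half-plane over the image arc, and measure it by a Carleman-type flux. Disjoint arcs give functions with disjoint supports. These compete, as in the Denjoy--Carleman--Ahlfors theorem \cite{GM}. The main point is that the flux of an arc passes to a \emph{single} shorter arc with no multiplicative loss.

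Section~\ref{sec-dini} proves Theorem~\ref{B}. The passage from an estimate to existence follows Markovi\'c's scheme, with the smoothing used in \cite{MY}. Section~\ref{sec-unique} proves uniqueness by a weak-type inequality for $\M$, followed by a limiting argument in the manner of \cite{LW,BH}. Section~\ref{sec-holder} proves H\"older continuity and completes Theorem~\ref{A}. Section~\ref{sec-questions} gives applications and questions.

\subsection{Normalisations and conventions}
Constants $c,C>0$ are absolute unless stated otherwise. Balls $B(x,r)$, the Laplacian $\Delta$ and $\dist$ are hyperbolic. We write $\gamma_\xi$ for the ray from $0$ to $\xi\in\IS$, and $tI$ for the arc concentric with $I$ of length $\min(t|I|,1)$. The closed hyperbolic half-plane over $I$ is $P(I)$, and $\partial P(I)$ is its bounding geodesic.

We use the following standard facts.
\begin{enumerate}[label=(H\arabic*)]
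\item A convex function of a harmonic map is subharmonic. So is the distance between two harmonic maps $\D\to\D$. If this distance is a positive constant, both maps have rank at most one \cite{SY}.
\item A harmonic map satisfies $|dh(x)|\le C\sup_{B(x,1)}d(q,h)$ for every $q$ \cite{Cheng}. Hence locally bounded families are precompact in $C^\infty_{\rm loc}$.
\item Every smooth circle diffeomorphism extends to a quasiconformal harmonic diffeomorphism; see \cite{LT1,LT2} or \cite[Theorem A]{MY}.
\item Let $\cH=|\partial h|^2$ and $\cL=|\bar\partial h|^2$ be the hyperbolic energy densities of an orientation-preserving harmonic diffeomorphism of $\D$. Then $\sqrt{\cH\cL}$ is the hyperbolic norm of the holomorphic Hopf differential $\Phi$, and
\begin{equation}\label{bochner}
 \cH\ge1,\qquad\Delta\log\cH=2(\cH-\cL-1),\qquad\Delta\log(\cH/\cL)=4(\cH-\cL).
\end{equation}
The last identity holds where $\Phi\ne0$. See \cite{Wan} or \cite[Section 2]{KZ}.
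\end{enumerate}

We also need two facts about an arc $E$. First,
\begin{equation}\label{G1}
 \dist(q,P(E))\le\log\bigl(1/\omega_q(E)\bigr),
\end{equation}
since the distance, when positive, is $\log\cot(\pi\omega_q(E)/2)$. Second, let $p$ lie on the ray from $q$ to $\eta\in E$, and suppose both components of $E\setminus\{\eta\}$ have $\omega_q$-measure at least $e^{-m}$. Then
\begin{equation}\label{G2}
 \dist(p,P(\IS\setminus E))\ge d(q,p)-m .
\end{equation}
To see this, take $q=0$ and apply \eqref{G1} to the subarc of length $e^{-m}$ centred at $\eta$. The ray enters the half-plane over that subarc orthogonally.

\section{Flux and the displacement estimate}\label{sec-estimate}
This section proves Theorem~\ref{C}. Harmonicity enters only through (H1).

\subsection{Harmonic functions outside a half-plane}
For an arc $A$ with $|A|\le1/4$ let $\Omega(A)=\D\setminus P(A)$. Let $\cK(A)$ be the cone of nonnegative harmonic functions on $\Omega(A)$ which are continuous on its closure and vanish on $\IS\setminus A$.

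Suppose $u\ge0$ is continuous and subharmonic in $\D$ and vanishes near the closure of $\IS\setminus A$. Let $R_Au\in\cK(A)$ be the function which agrees with $u$ on $\partial P(A)$. The maximum principle gives
\begin{equation}\label{sweep}
 u\le R_Au\ \text{ on }\Omega(A),\qquad R_Bu\le R_Au\ \text{ on }\Omega(B)\quad\text{if }A\subset B.
\end{equation}
Since $\omega_z(A)=1/2$ on $\partial P(A)$, this geodesic has harmonic measure $2|A|$ at $0$ in $\Omega(A)$.

\begin{lemma}\label{harnack}
There is an absolute integer $N\ge4$ with the following properties. Let $Q,Q'\in\cK(A)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t\ge N/2$ and $|tA|\le1/4$, then for $z$ in the closure of $\Omega(tA)$,
\[ Q(z)Q'(0)\le\sqrt2\,Q'(z)Q(0),\qquad Q(z)\le CQ(0)/|A| . \]
\item If $Q\le\eta/y$ on $\partial P(A)$, then $Q(0)\le C\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Map $\D$ to the upper half-plane so that the centre of $A$ goes to $0$, its antipode to $\infty$, and $P(A)$ to the unit half-disk. The origin goes to $ir_0$, where $r_0=\cot(\pi|A|/2)>2$, and $\Omega(tA)$ goes into $\{r>t\}$. In polar coordinates,
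\[
 Q=\sum_{n\ge1}c_nr^{-n}\sin n\theta,\qquad c_n=\frac2\pi\int_0^\pi Q(e^{i\theta})\sin n\theta\,d\theta .
\]
As $Q\ge0$ and $|\sin n\theta|\le n\sin\theta$, we have $|c_n|\le nc_1$. Therefore
\[
 Q=c_1r^{-1}\sin\theta\,(1+\epsilon),\qquad|\epsilon|\le\sum_{n\ge2}n^2r^{1-n}.
\]
For large $N$ this gives (a). On the unit semicircle $y$ is comparable to $|A|\sin\theta$. So in (b) we have $c_1\le C\eta/|A|$, and $Q(0)\le Cc_1/r_0\le C\eta$.
\end{proof}

The same expansion inside the half-disk controls the approach to the boundary values.

\begin{lemma}\label{boundary}
Let $h$ be a harmonic extension of $\beta$ with $d(0,h)\le\eta/y$, and let $|I|\le1/4$. For $z\in P(\frac12I)$,
\[
 \dist\bigl(h(z),P(\beta(I))\bigr)\le C\Bigl(\eta+|I|\log\frac1{|\beta(I)|}\Bigr)\frac{y(z)}{|I|^2}.
\]
\end{lemma}
\begin{proof}
Denote the left side by $v(z)$ and the bracket by $\eta'$. The function $v$ is subharmonic and vanishes near every interior point of $I$. By \eqref{G1}, $v\le C\eta'/y$ on $P(I)$. Use the preceding coordinates for $A=\frac34I$. On the half-disk, $v\le\sum c_nr^n\sin n\theta$ with $|c_n|\le nc_1\le Cn\eta'/|I|$. On $P(\frac12I)$ we have $r\le2/3$ and $r\sin\theta\le Cy/|I|$, which gives the claim.
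\end{proof}

\subsection{The flux passes to one subarc}\label{flux}
Fix a tame harmonic extension $h$ of $\beta$. For an arc $I$ put
\[
 u_I(z)=\dist\bigl(h(z),P(\beta(\IS\setminus I))\bigr).
\]
This function is subharmonic and vanishes near every point of $\IS\setminus\overline I$. It increases with $I$, and $u_Iu_J=0$ if $I$ and $J$ have disjoint interiors. Set $\Lambda=N^2$ and $\delta_0=1/(10N^3)$. For $|I|\le\delta_0$ define the \emph{flux}
\[ F(I)=R_{\Lambda I}u_I(0). \]
Since $y\le\pi|B|$ on $P(B)$, Lemma~\ref{harnack}(a) gives
\begin{equation}\label{point}
 u_I(z)\le CF(I)/|I|\qquad\text{if }y(z)>\pi N\Lambda|I| .
\end{equation}

Say that $x$ \emph{lies over} $I$ if $x=\gamma_\xi(s)$ with $\xi\in2I$ and $0\le s-\log(1/|I|)\le1$. We now fix $a\le\delta_0/3$ so small that $\omega_x(J)\ge a$ whenever $x$ lies over $I$ and $J\subset2I$ has length $|I|/(7\Lambda)$. Let $\tau(I)$ be the infimum of $m(x)$ over the points lying over $I$.

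Cut $I$ into $7\Lambda$ equal arcs $e$, called cells. The arcs $7e$ are the \emph{children} of $I$. Each has length $|I|/\Lambda$ and is centred in $I$.

\begin{proposition}\label{step}
If $|I|\le\delta_0$, then
\begin{align}
 u_I&\le\max_eu_{3e}+2\tau(I)\quad\text{on }\D,\label{step1}\\
 F(I)&\le\max_eF(7e)+4\Lambda|I|\tau(I).\label{step2}
\end{align}
\end{proposition}
\begin{proof}
Let $x$ lie over $I$, let $q\in\D$, and write $m=m(x,q)$. The convex function $\phi=\dist(\cdot,P(\beta(\IS\setminus I)))$ satisfies $\phi(q)\le m$ by \eqref{G1}. Consider a ray from $q$ through $p=h(z)$. If it ends outside $\beta(I)$, then $\phi$ is bounded on it, hence nonincreasing, and $\phi(p)\le m$. Otherwise it ends in some $\beta(e)$, and \eqref{G2} gives
\[ \phi(p)\le m+d(q,p)\le u_{3e}(z)+2m . \]
Taking the infimum over $q$ and $x$ proves \eqref{step1}.

Put $F'=\max_eF(7e)$. Since $\Lambda(7e)\subset2I$, \eqref{sweep} gives
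\begin{equation}\label{all}
 R_{2I}u_{3e}(0)\le R_{2I}u_{7e}(0)\le F'
\end{equation}
for every cell. We claim that one function $Q\in\cK(NI)$ with $Q(0)=F'$ dominates all the $u_{3e}$ on $\partial P(\Lambda I)$. If $F'=0$ we take $Q=0$, so assume $F'>0$.

Fix $Q_0\in\cK(2I)$ with $Q_0(0)=1$. By \eqref{all} and Lemma~\ref{harnack}(a), each $u_{3e}$ is at most $\sqrt2F'Q_0$ on $\partial P(NI)$. If $3e$ and $3e'$ have disjoint interiors, then $u_{3e}u_{3e'}=0$, so the same bound holds for $u_{3e}+u_{3e'}$. In that case
\[ R_{NI}u_{3e}(0)+R_{NI}u_{3e'}(0)\le\sqrt2F'. \]
Call $e$ \emph{heavy} if $R_{NI}u_{3e}(0)>F'/\sqrt2$. By the last inequality, any two heavy cells are at most two places apart. Hence there is a cell $e_0$ with $3e\subset7e_0$ for every heavy $e$.

By \eqref{sweep} and \eqref{all} we can choose $t\ge0$ so that $Q=R_{NI}u_{7e_0}+tQ_0$ has $Q(0)=F'$. On $\partial P(\Lambda I)$ a heavy cell satisfies $u_{3e}\le u_{7e_0}\le Q$. Any other cell satisfies there, by Lemma~\ref{harnack}(a),
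\[
 u_{3e}\le R_{NI}u_{3e}\le\sqrt2\,\frac{R_{NI}u_{3e}(0)}{F'}\,Q\le Q .
\]
This proves the claim. Now \eqref{step1} gives $u_I\le Q+2\tau(I)$ on $\partial P(\Lambda I)$. Integration against harmonic measure at $0$ yields \eqref{step2}.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Let $I_0,I_1,\dots$ be arcs with $|I_0|\le\delta_0$, each a child of the one before. Their centres converge to a point $\xi$ which lies in every $2I_k$. So $\gamma_\xi(s)$ lies over $I_k$ for a unit interval of $s$, and these intervals are disjoint. It follows that
\begin{equation}\label{chain}
 \sum_k|I_k|\tau(I_k)\le C\int_{\log(1/|I_0|)}^\infty e^{-s}m(\gamma_\xi(s))\,ds .
\end{equation}
For large $k$ we have $|\beta(I_k)|<1/2$, and hence $u_{I_k}\le d(0,h)$. Tameness and Lemma~\ref{harnack}(b) then give $F(I_k)\to0$. Choosing a child of largest flux at each step and summing \eqref{step2}, we obtain
\begin{equation}\label{fluxbound}
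 F(I)\le C\sup_{\xi\in2I}\int_{\log(1/|I|)}^\infty e^{-s}m(\gamma_\xi(s))\,ds\le C\M(0)\qquad(|I|\le\delta_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}]
By invariance we may take $x=0$. Fix $z$ and $q$, and cut the circle into arcs of length $\delta_0/3$. By \eqref{G2}, the triple $I_0$ of one of these arcs satisfies
\[ d(q,h(z))\le m(0,q)+u_{I_0}(z). \]
By \eqref{step1} there are successive children with $u_{I_k}(z)\le u_{I_{k+1}}(z)+2\tau(I_k)$. Let $n$ be the first index for which $y(z)>\pi N\Lambda|I_n|$. Then $|I_k|\ge c\,y(z)$ for $k\le n$. By \eqref{point}, \eqref{chain} and \eqref{fluxbound},
\[
 u_{I_0}(z)\le\frac{CF(I_n)}{|I_n|}+2\sum_{k<n}\tau(I_k)\le\frac{C\M(0)}{y(z)}\le Ce^{d(0,z)}\M(0).\qedhere
\]
\end{proof}

\section{The Dini threshold}\label{sec-dini}
This section proves Theorem~\ref{B}. We begin by bounding the local distortion in Euclidean terms.

\begin{lemma}\label{local}
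There is an absolute constant $L$ with the following property. Let $y=y(x)$, and let $I$ be the arc of length $\min(Ly,1)$ centred at $x/|x|$. Then
\begin{align}
 m(x)&\le m(x,0)\le\psi_\beta(ay/2),\label{mglobal}\\
 m(x)&\le C+\max\Bigl\{\log\frac{|\beta(I)|}{|\beta(J)|}:J\subset I,\ |J|=y/L\Bigr\}.\label{mlocal}
\end{align}
\end{lemma}
\begin{proof}
The Poisson kernel at $x$ is at most $2/y$, which gives \eqref{mglobal}. Take $L\ge8/a$ so large that $\omega_x(\IS\setminus I)\le a/2$. An arc of $\omega_x$-measure $a$ meets $I$ in at most two arcs. One of these has measure at least $a/4$, hence length at least $y/L$. Now choose $q$ whose Poisson kernel is at least $c/|\beta(I)|$ on $\beta(I)$.
\end{proof}

\subsection{Existence}
Along a ray from $z$ we have $y(\gamma(s))\ge e^{-s}y(z)$. By \eqref{mglobal}, both $m(z,0)$ and $\M(z)$ are therefore at most $Cy^{-1}\int_0^y\psi_\beta$, where $y=y(z)$. Theorem~\ref{C} with $x=z$ and $q=0$ gives \eqref{growth}.

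\begin{lemma}\label{nondeg}
Let $h:\D\to\D$ be a $C^\infty_{\rm loc}$ limit of orientation-preserving harmonic diffeomorphisms of $\D$. Then $h$ has positive Jacobian everywhere.
\end{lemma}
\begin{proof}
The limit satisfies \eqref{bochner} and $\cL\le\cH$. At zeros of $\Phi$ its Jacobian is $\cH\ge1$. Elsewhere $w=\log(\cH/\cL)$ is nonnegative and $\Delta w\le4\cH w$. By the strong maximum principle, either $w>0$ throughout or $\cH\equiv\cL$. In the second case $\Delta\log\cH=-2$. The circle means of $\log\cH$ then tend to $-\infty$, contrary to $\cH\ge1$.
\end{proof}

\begin{proposition}\label{compact}
Let $\beta_j$ converge uniformly to a homeomorphism $\beta$, with $\psi_{\beta_j}\le\Psi$ for some decreasing integrable $\Psi$. Let $h_j$ be tame diffeomorphic harmonic extensions of $\beta_j$. Then a subsequence converges in $C^\infty_{\rm loc}$ to a tame diffeomorphic harmonic extension of $\beta$.
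\end{proposition}
\begin{proof}
By \eqref{growth} and (H2), a subsequence converges to a harmonic map $h$ with $y\,d(0,h)\le C\int_0^y\Psi$. Fix $\xi\in\IS$ and a short arc $I$ centred at $\xi$. Apply Lemma~\ref{boundary} to $h_j$ and let $j\to\infty$. This gives
\[ \dist(h(z),P(\beta(I)))\le C(I,\Psi)\,y(z)\qquad(z\in P(\tfrac12I)). \]
So all limit values of $h$ at $\xi$ lie in the closure of $P(\beta(I))$. Shrinking $I$ shows that $h(z)\to\beta(\xi)$. Thus $h$ is a tame extension, and in particular it is proper. By Lemma~\ref{nondeg} it is a covering of $\D$, hence a diffeomorphism.
\end{proof}

Suppose now that $\beta^{-1}$ is Dini continuous. Convolve its lift with Gaussian kernels. This does not increase the modulus of continuity, so we obtain smooth diffeomorphisms $\beta_j\to\beta$ with $\psi_{\beta_j}\le\psi_\beta$. Their extensions from (H3) are tame. Proposition~\ref{compact} proves the existence assertion of Theorem~\ref{B}.

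\subsection{Sharpness}
Let $\Psi$ be as in the converse part of Theorem~\ref{B}. Define a continuous decreasing function $\varphi$ on $(0,\frac12]$ by
\[ \varphi(2^{-k})=\min\{\Psi(2^{3-k}),2^k\}\qquad(k\ge3), \]
with $\varphi$ linear between these points and constant on $[\frac18,\frac12]$. Then
\[
 \varphi(t)\le2/t,\qquad|\varphi'(t)|\le4/t^2,\qquad\int_0^{1/2}\varphi=\infty,
\]
and $\varphi(t)\le\Psi(4t)$ for $t\le\frac14$. Put
\[
 \beta(e^{2\pi it})=e^{2\pi ib(t)},\qquad b(t)=t\,e^{\varphi(1/2)-\varphi(|t|)},\qquad|t|\le\tfrac12 .
\]
We have $b'(t)\ge e^{-\varphi(|t|)}$, and $|t|\ge\delta/4$ on at least half of any arc of length $\delta$. Hence $\psi_\beta(\delta)\le\Psi(\delta)+\log(2/\delta)$.

Suppose that $h$ is a tame harmonic extension of $\beta$. In the rest of this subsection constants may depend on $h$. For small $t>0$ let $z_t=(1-t^4)e^{2\pi it}$, and let $I$ be the arc of length $t^2$ centred at $e^{2\pi it}$. On $4I$,
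\begin{equation}\label{bprime}
 c\,e^{-\varphi(t)}\le b'\le Ce^{-\varphi(t)}/t .
\end{equation}
Lemma~\ref{boundary} gives $\dist(h(z_t),P(\beta(I)))\le C$. Consequently
\begin{equation}\label{near}
 |1-h(z_t)|\le Ce^{-\varphi(t)} .
\end{equation}
We claim also that
\begin{equation}\label{depth}
 d(0,h(z_t))\le\varphi(t)+C\log(1/t).
\end{equation}
Let $\beta(\xi)$ be the endpoint of a ray from $0$ through $h(z_t)$. If $\xi\notin2I$, the claim follows from \eqref{bprime} and \eqref{G2} with $E=\beta(\IS\setminus I)$. If $\xi\in2I$, let $J$ be the arc of length $t^4/(4N\Lambda)$ centred at $\xi$. By \eqref{mlocal} and \eqref{bprime}, $m\le C\log(1/t)$ at all points occurring in the integral \eqref{fluxbound} for $F(J)$. Then \eqref{point} gives $u_J(z_t)\le C\log(1/t)$, and \eqref{G2} with $E=\beta(J)$ proves the claim. The same estimates hold for negative $t$.

The function $v=\log\bigl((1-|h|^2)/|1-h|^2\bigr)$ is minus a Busemann function of $h$. So it is superharmonic, and $v\ge-d(0,h)$. By \eqref{near} and \eqref{depth},
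\[ v(z_t)\ge\varphi(|t|)-C\log(1/|t|). \]
Let $U=\{re^{2\pi it}:0\le r<1-t^4,\ |t|\le\frac12\}$. For large $C'$, the superharmonic function $w=v+C'\log(4/|1-z|)$ is at least $\varphi(|t|)>0$ on $\partial U\setminus\{1\}$.

Extend $\max(-w,0)$ from $U$ to $\D$ by zero, and call the result $u$. It is subharmonic, vanishes near $\IS\setminus\{1\}$, and is $o(1/y)$. By Lemma~\ref{harnack}(b), $R_Au(0)\to0$ as $A$ shrinks to $1$. Harnack's inequality then gives $u\equiv0$, so $w\ge0$ in $U$. Harmonic measure of $U$ is comparable to arc length near $1$. Therefore $w(0)\ge c\int_0^{1/4}\varphi=\infty$. This contradiction completes the proof of Theorem~\ref{B}.\qed

\section{Uniqueness for H\"older data}\label{sec-unique}
From now on $\beta^{-1}$ is H\"older continuous. Equivalently, for some $K\ge1$,
\begin{equation}\label{holder}
 \psi_\beta(\delta)\le K\bigl(1+\log(1/\delta)\bigr).
\end{equation}
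By \eqref{growth}, every tame harmonic extension then satisfies
\begin{equation}\label{linear}
 d(0,h(z))\le CK\bigl(1+d(0,z)\bigr).
\end{equation}

\subsection{The distortion is bounded at most points}
Let $\nu_{x,R}$ be the probability measure obtained by choosing $s$ uniformly in $[0,R]$, and then a point uniformly on $\partial B(x,s)$. Every subharmonic function satisfies $u(x)\le\int u\,d\nu_{x,R}$.

\begin{proposition}\label{weak}
Assume \eqref{holder}. If $R\ge1$, $d(0,x)\le R$ and $\lambda>0$, then $\M\le\lambda$ outside a set of $\nu_{x,R}$-measure at most $CK/\lambda$.
\end{proposition}
\begin{proof}
Precompose $\beta$ with an automorphism taking $0$ to $x$. It contracts arcs by a factor of at most $e^R$. So we may assume $x=0$, with \eqref{holder} replaced by
\begin{equation}\label{shifted}
 \psi_\beta(\delta)\le K\bigl(1+R+\log(1/\delta)\bigr).
\end{equation}
A dyadic arc $I$ has generation $k$ if $|I|=2^{-k}$. Its box is
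\[ W(I)=\{r\xi:\xi\in I,\ |I|/2<1-r\le|I|\}. \]
Put $n=\lceil2R\rceil$. The boxes of generation at most $n$ cover $B(0,R)$, and $\nu_{0,R}(W(I))\le C|I|/n$. Let $m_I$ be the supremum of $m$ on the hyperbolic $C_0$-neighbourhood of $W(I)$, where $C_0$ is the absolute constant of Step~3. Put $\mu(I)=|I|m_I$.

\emph{Step 1. The sum of $\mu(I)$ over generations at most $2n$ is at most $CKn$.}
Let $\ell_j(\xi)=\log(1/|\beta(A)|)$, where $A$ is the arc of length $\min(2^{-j},1)$ centred at $\xi$. Let $I$ have generation $k$, and apply \eqref{mlocal} at a point $z$ within distance $C_0$ of $W(I)$. There is an absolute integer $p$ such that
\[ m(z)\le C+\ell_{k+p}(\xi)-\ell_{k-p}(\xi) \]
for every $\xi$ in the middle half of the maximising arc $J$. Averaging over these $\xi$ gives
\[ \mu(I)\le C\int_{CI}(1+\ell_{k+p}-\ell_{k-p})\,|d\xi| . \]
The arcs $CI$ of one generation have bounded overlap, and the sum over $k$ telescopes. The total is at most $Cn+Cp\,\psi_\beta(2^{-2n-p})\le CKn$.

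\emph{Step 2. A weak-type bound for chains.}
Let $T(I)$ be the supremum of $\sum_j\mu(I_j)$ over chains $I=I_0\supset I_1\supset\cdots$ of dyadic arcs of successive generations. We claim that
\begin{equation}\label{weakT}
 \sum\bigl\{|I|:\ |I|\ge2^{-n},\ T(I)>\lambda|I|\bigr\}\le CKn/\lambda .
\end{equation}
The left side is at most $n+1$, so we may assume that $\lambda/K$ is large. By \eqref{mglobal} and \eqref{shifted}, $m_J\le CK(n+k)$ in generation $k$. Hence generations beyond $2n$ contribute at most $CK2^{-n}$ to any chain. Each arc $I$ counted in \eqref{weakT} therefore begins a chain which ends in generation $2n$ and has $\mu$-mass greater than $\lambda|I|/2$.

Go through these chains in order of decreasing $|I|$, keeping each one that shares no member with a chain already kept. If the chain of $I$ is discarded, then $I$ is itself a member of a kept chain. The members of a kept chain beginning at $I'$ have total length at most $2|I'|$. So the left side of \eqref{weakT} is at most $4/\lambda$ times the total mass of the kept chains, and Step~1 applies.

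\emph{Step 3. From chains to rays.}
Let $z\in W(I)$, and let $I^{(j)}$ be the ancestor of $I$ of length $2^j|I|$. Consider the ray from $z$ to $\xi\in\IS$. Let $j$ be least such that $\xi$ lies in $I^{(j)}$ or in one of its two neighbours, and call that arc $J_0$. Then $|z-\xi|$ is comparable to $2^j|I|$.

The ray stays within an absolute distance $C_0$ of the boxes of
\[ I^{(0)},\dots,I^{(j)},J_0,J_1,\dots, \]
where $J_0\supset J_1\supset\cdots$ are the dyadic arcs containing $\xi$. Up to a bounded error, it passes $W(I^{(i)})$ at time $i\log2$ and $W(J_l)$ at time $(j+l)\log2$. Hence
\[
 \M(z)\le C\sum_{j}2^{-j}\max_J\frac{T(J)}{|J|},
\]
where $J$ runs over $I^{(j)}$ and its neighbours.

If $\M(z)>\lambda$, then $T(J)>c\lambda2^{j/2}|J|$ for some such pair $(j,J)$. The arcs $I$ belonging to a given pair have total length at most $3|J|$. By \eqref{weakT}, the arcs of generation at most $n$ whose boxes meet $\{\M>\lambda\}$ have total length at most $\sum_jCKn2^{-j/2}/\lambda$. This proves the proposition.
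\end{proof}

\subsection{Comparison of two extensions}
\begin{proposition}\label{unique}
Under \eqref{holder}, $\beta$ has only one tame harmonic extension.
\end{proposition}
\begin{proof}
Let $h_1$ be the diffeomorphism given by Theorem~\ref{B}, and let $h_2$ be any tame harmonic extension. The function $D=d(h_1,h_2)$ is subharmonic. By Theorem~\ref{C}, $D\le C_1\M$ with $C_1$ absolute. Fix $\lambda$ so that the exceptional set in Proposition~\ref{weak} has measure at most $1/4$. Call $x$ \emph{good} if $\M(x)\le\lambda$.

The subharmonic function $v=\max(D-C_1\lambda,0)$ vanishes at good points. Let $V(R)$ be its supremum on $B(0,R)$. For $R\ge1$ and $x\in B(0,R)$,
\[ v(x)\le\int v\,d\nu_{x,R}\le\tfrac14V(2R). \]
Hence $V(R)\le4^{-k}V(2^kR)$ for every $k$. But $V(R)=O(R)$ by \eqref{linear}. So $v\equiv0$, and $S=\sup D$ is finite.

Suppose $S>0$. Choose $x_j$ with $D(x_j)>S-1/j$, and put $R_j=1+d(0,x_j)$. The nonnegative function $S-D$ has $\nu_{x_j,R_j}$-mean less than $1/j$. Therefore some good point $x_j'$ has $D(x_j')>S-2/j$.

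Choose $q_j$ with $m(x_j',q_j)\le\lambda+1$. Move $x_j'$ and $q_j$ to $0$ by automorphisms of the source and target. By Theorem~\ref{C}, both renormalised maps satisfy
\[ d(0,h(z))\le\lambda+1+C\lambda e^{d(0,z)} . \]
Along a subsequence they converge to harmonic maps $g_1,g_2:\D\to\D$. The subharmonic function $d(g_1,g_2)$ is at most $S$ and equals $S$ at $0$, so it is constant. By (H1), $g_1$ has rank at most one. This contradicts Lemma~\ref{nondeg}.
\end{proof}

\section{H\"older continuity of the extension}\label{sec-holder}
To control the inverse we need a lower bound for the differential. The following lemma is a counterpart, from below, of the exponential estimates familiar from Minsky \cite{Minsky}.

\begin{lemma}\label{singular}
Let $h$ be an orientation-preserving harmonic diffeomorphism of $\D$. The smaller hyperbolic singular value of $dh(z)$ is at least $\exp(-C\sqrt{\cH(z)})$.
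\end{lemma}
\begin{proof}
Let $g$ be $\cH$ times the hyperbolic metric, and put $r=\sqrt{\cL/\cH}$, which is the $g$-norm of $\Phi$. By \eqref{bochner}, $g$ is complete with curvature $r^2-1\in[-1,0]$. Also, the smooth positive function $f=1-r^2$ satisfies $\Delta_gf\le4f$. The singular value in question is $\sqrt\cH(1-r)\ge f/2$.

Suppose $r>1/2$ on the $g$-ball of radius $s$ about $z$. The exponential map of the flat metric $|\Phi|$ at $z$ is then a holomorphic map of a Euclidean disk of radius $s/2$ into $\D$. Its derivative at the centre has hyperbolic norm $(\cH\cL)^{-1/4}\ge\cH^{-1/2}$. The Schwarz lemma gives $s\le4\sqrt{\cH(z)}$. So $r\le1/2$ at some point within $g$-distance $5\sqrt{\cH(z)}$ of $z$.

The metric $g$ has bounded curvature and infinite injectivity radius. It therefore has isothermal charts of uniform size in which the logarithm of the conformal factor is uniformly bounded in $C^1$. In these charts $\Phi$ is bounded and holomorphic, so $r$ is uniformly Lipschitz. Thus $f\ge1/2$ on a ball of fixed radius about the point just found. Apply the weak Harnack inequality \cite[Theorem 8.18]{GT} along a chain of at most $C\sqrt{\cH(z)}$ overlapping balls leading to $z$.
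\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{B} and Proposition~\ref{unique} give existence and uniqueness, and show that $h=h_\beta$ is a diffeomorphism. It is real analytic by elliptic regularity. Conformal naturality follows from uniqueness.

Constants may now depend on $\beta$. By \eqref{linear} and (H2), $|dh|\le C\log(2/y)$. By \eqref{linear} and Lemma~\ref{singular}, there is $\kappa>0$ such that both $1-|h|$ and the smaller singular value of $dh$ are at least $c\,y^\kappa$. By Lemma~\ref{boundary}, if $I$ is centred at $z/|z|$ and $Cy(z)\le|I|\le1/4$, then
\begin{equation}\label{pin}
 \dist(h(z),P(\beta(I)))\le Cy(z)/|I|^2 .
\end{equation}

Suppose that $\beta$ is $\alpha$-H\"older. Taking $|I|=\sqrt y$ in \eqref{pin} gives $1-|h|\le Cy^{\alpha/2}$. The Euclidean derivative of $h$ is then at most $Cy^{\alpha/2-1}\log(2/y)$. Integrating this bound shows that $h$ is $\alpha/3$-H\"older on $\overline\D$.

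We turn to the inverse, assuming only \eqref{holder}. Fix $\theta=1/(8+8\kappa)$, and let $\varepsilon=|h(z)-h(z')|$ be small.

Suppose first that one of the two points, say $z$, has $y(z)\ge\varepsilon^\theta$. Then $d(h(z),h(z'))\le\varepsilon^{1/2}$. The singular values of $dh$ on $B(z,1)$ are at least $\varepsilon^{1/4}$. Lifting the geodesic from $h(z)$ to $h(z')$ gives $d(z,z')\le\varepsilon^{1/4}$.

Otherwise $y(z),y(z')<\varepsilon^\theta$. Put $\delta=\varepsilon^{\theta/(K+3)}$, and let $I,I'$ be the arcs of length $\delta$ centred at $z/|z|$ and $z'/|z'|$. Suppose they are separated by gaps of length at least $\delta$. By \eqref{holder}, the Euclidean distance between $P(\beta(I))$ and $P(\beta(I'))$ is at least $c\delta^K$. Then \eqref{pin} gives $\varepsilon\ge c\delta^K-C\delta^{K+1}$, which is false for small $\varepsilon$. Hence $|z-z'|\le C\delta$. The two cases show that $h^{-1}$ is H\"older continuous.

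Finally, any homeomorphism $h$ of $\overline\D$ with H\"older inverse satisfies $y(z)\le C(1-|h(z)|)^{\alpha'}$ for some $\alpha'>0$. It therefore satisfies \eqref{tame}, and the last assertion of the theorem follows.
\end{proof}

\section{Connections and questions}\label{sec-questions}
\paragraph{Stability and equivariance.}
By Propositions~\ref{compact} and \ref{unique}, $h_{\beta_j}\to h_\beta$ in $C^\infty_{\rm loc}$ whenever $\beta_j\to\beta$ uniformly with a common $K$ in \eqref{holder}. So $h_\beta$ is the limit of the quadratic minimisers of \cite{MY} for the smoothed data of Section~\ref{sec-dini}, even if their quasisymmetry constants diverge. If $\beta$ conjugates two Fuchsian groups, naturality shows that $h_\beta$ descends to the quotients.

\paragraph{Random weldings.}
The circle homeomorphisms defined by subcritical Gaussian multiplicative chaos are almost surely bi-H\"older, but are not quasisymmetric \cite{AJKS}. Theorem~\ref{A} gives a canonical harmonic diffeomorphism for each of them, and for their inverses and compositions.

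\paragraph{Integrable distortion.}
The inverse of a planar finite-distortion homeomorphism with distortion in $L^p_{\rm loc}$, $p>2$, has local modulus of continuity $O(\log^{-p/2}(1/t))$ \cite{KO}. This modulus is Dini. If such a map is defined near $\overline\D$ and preserves $\D$, Theorem~\ref{B} applies to its boundary values.

\paragraph{Questions.}
We have not determined the exact modulus for uniqueness. Between the H\"older and Dini classes we prove existence and the bound \eqref{growth}, but not that the tame extension is unique. It is also natural to ask whether bi-H\"older homeomorphisms of higher-dimensional spheres have unique harmonic extensions of the corresponding growth. The bound \eqref{mlocal} uses the order of the circle, so a substitute would be needed.

\end{document}
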